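\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\meas}{meas}
\newcommand{\mmod}[1]{\ (\mathrm{mod}\ #1)}
\def\le{\leqslant} \def\ge{\geqslant} \def\eps{\varepsilon}
\def\d{\,\mathrm{d}}
\def\N{\mathbb N} \def\Z{\mathbb Z} \def\Q{\mathbb Q}
\def\R{\mathbb R} \def\T{\mathbb T}
\def\cA{\mathcal A} \def\cB{\mathcal B} \def\cC{\mathcal C}
\def\cE{\mathcal E} \def\cN{\mathcal N} \def\cP{\mathcal P}
\def\cS{\mathcal S} \def\cX{\mathcal X}
\def\ba{\boldsymbol{\alpha}} \def\bb{\boldsymbol{\beta}}
\def\bt{\boldsymbol{\theta}}

\begin{document}
\title{Generalised Rado and Roth criteria in fewer variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B30 (primary); 05D10, 11D72, 11L15 (secondary)}
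\keywords{Partition regularity, intersective polynomials, Weyl sums, restriction theory}

\begin{abstract}
Let $P$ be an integer polynomial of degree $d$. Chapman and Chow determined when the equation $a_1P(x_1)+\cdots+a_sP(x_s)=b$ is partition regular, and when it is density regular, given $d^2-d+O(\sqrt d)$ variables. We show that $d^2-3d+O(d^{2/3})$ variables suffice for every $P$. If $P$ has $m$ non-constant terms, then we show that $O(md)$ variables suffice for the characterisation of partition regularity. This is linear in $d$ for polynomials with boundedly many terms. In each case we obtain the expected order of magnitude as a lower bound for the number of solutions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An equation is \emph{partition regular} if, however $\N$ is finitely coloured, some colour class contains a solution whose coordinates are not all equal. It is \emph{density regular} if every subset of $\N$ of positive upper density contains such a solution. Let $s\ge3$, and let $a_1,\ldots,a_s$ be non-zero integers. By a theorem of Rado \cite{Rad}, the equation $a_1x_1+\cdots+a_sx_s=0$ is partition regular precisely when
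\begin{equation}\label{rado}
\sum_{i\in I}a_i=0\quad\text{for some non-empty } I\subseteq\{1,\ldots,s\}.
\end{equation}
By a theorem of Roth \cite{Rot}, it is density regular precisely when $a_1+\cdots+a_s=0$.

Chapman and Chow \cite{CC} showed that the same criteria govern the equation
\begin{equation}\label{main}
a_1P(x_1)+\cdots+a_sP(x_s)=0
\end{equation}
when $P\in\Z[X]$ is \emph{intersective}, meaning that it has a root modulo every positive integer. In degree $d\ge4$, their theorem requires
\begin{equation}\label{old}
s\ge d^2-d+2\lfloor\sqrt{2d+2}\rfloor+1.
\end{equation}
This threshold comes from Wooley's work \cite{Woo19} on the asymptotic formula in Waring's problem. We know of no smaller threshold in the literature for general $P$ of large degree. Our first theorem lowers it by $(2+o(1))d$.

\begin{thm}\label{thmA}
There is an absolute constant $C$ with the following property. Let $P\in\Z[X]$ be intersective of degree $d\ge2$, and let $a_1,\ldots,a_s$ be non-zero integers, where
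\begin{equation}\label{condA}
s\ge d^2-3d+Cd^{2/3}.
\end{equation}
\begin{enumerate}
\item[(PR)] Partition regularity of \eqref{main} is equivalent to \eqref{rado}.
\item[(DR)] Density regularity of \eqref{main} is equivalent to $a_1+\cdots+a_s=0$.
\end{enumerate}
\end{thm}

For the monomial $X^d$, Chow, Lindqvist and Prendiville \cite{CLP} used smooth numbers to establish Rado's criterion in $(1+o(1))d\log d$ variables. Their estimates exploit the homogeneity of the equation, as does the recent linear bound of Chow and Dietmann \cite{CD} in Waring's problem. Our second theorem gives a linear bound without homogeneity. Let $m(P)$ be the least number of non-constant terms of $P(X+\rho)$, as $\rho$ ranges over $\Q$.

\begin{thm}\label{thmB}
There is an absolute constant $C$ with the following property. Let $P\in\Z[X]$ be intersective of degree $d\ge2$, and let $a_1,\ldots,a_s$ be non-zero integers, where
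\begin{equation}\label{condB}
s\ge C\,m(P)\,d.
\end{equation}
Then partition regularity of \eqref{main} is equivalent to \eqref{rado}.
\end{thm}

This improves the order of magnitude of \eqref{old} whenever $m(P)=o(d)$. For example, $O(d)$ variables suffice for $X^d+X$. They also suffice for
\[
(X^3-19)(X^2+X+1)(X^{d-5}+2)\qquad(d\ge7),
\]
which is intersective but has no rational root.

One expects both criteria to hold in $O(d)$ variables for every intersective $P$. We do not prove this, and we do not obtain the density statement under \eqref{condB}. We have made no attempt to optimise $C$, so our theorems improve on \cite{CC} only in large degree.

\subsection{Inhomogeneous equations}

The classification in \cite[Theorem 1.3]{CC} extends to the same ranges.

\begin{thm}\label{thmC}
Let $P\in\Z[X]$ have degree $d\ge2$, let $a_1,\ldots,a_s$ be non-zero integers, and let $b\in\Z$. The following hold for the equation $a_1P(x_1)+\cdots+a_sP(x_s)=b$.
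\begin{enumerate}
\item[(PR)] Assume \eqref{condA} or \eqref{condB}. Then the equation is partition regular precisely when \eqref{rado} holds and $b=(a_1+\cdots+a_s)n$ for some $n\in\Z$ with $P-n$ intersective.
\item[(DR)] Assume \eqref{condA}. Then the equation is density regular precisely when $b$ and $a_1+\cdots+a_s$ both vanish.
\end{enumerate}
\end{thm}

\subsection{Supersaturation}

All of the above follows from a counting result, which extends \cite[Theorem 1.4]{CC}. For $A\subseteq\N$, let $\cS(A)$ be the set of solutions to \eqref{main} whose coordinates are distinct elements of $A$.

\begin{thm}\label{thmD}
Let $P\in\Z[X]$ be intersective of degree $d\ge2$, and let $a_1,\ldots,a_s$ be non-zero integers. Let $r\in\N$ and $\delta>0$. Then there exists $c>0$ such that the following hold for all sufficiently large $N$.
\begin{enumerate}
\item[(PR)] Assume \eqref{rado}, and either \eqref{condA} or \eqref{condB}. Then every $r$-colouring of $\{1,\ldots,N\}$ has a colour class $\cC$ with $|\cS(\cC)|\ge cN^{s-d}$.
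\item[(DR)] Assume $a_1+\cdots+a_s=0$ and \eqref{condA}. Then $|\cS(A)|\ge cN^{s-d}$ for every $A\subseteq\{1,\ldots,N\}$ with $|A|\ge\delta N$.
\end{enumerate}
\end{thm}

\subsection{Methods}

Both theorems rest on bounds for the measure of the set where an exponential sum is large.

If $\sum_{x\le N}e(\alpha P(x))$ is large, then so are its restrictions to many progressions $x_0+qy$. Vinogradov's mean value theorem limits the number of polynomial phases in $y$ for which this can happen. Wooley \cite{Woo12} saved a factor of $N$ by varying $x_0$. For Theorem \ref{thmA} we also vary $q$, over products of primes of total size $N^{1-o(1)}$, and save $N^{2-o(1)}$ as $d\to\infty$. The main task is to show that different triples $(\alpha,q,x_0)$ rarely give the same phase.

For Theorem \ref{thmB} we treat the monomials of $P$ as a system, and restrict the variables to integers with many prime factors of prescribed sizes. Mean values of such systems over smooth numbers were studied by Wooley \cite{Woo97}, whose estimates cost an extra logarithmic factor in the number of variables. We avoid this by extending the `factors and fibres' method of Chow and Dietmann \cite{CD} from one monomial to several. With several monomials, a sum concentrated on a few residue classes can be large at too many points of a fibre. We overcome this using a multilinear estimate, in the spirit of the broad--narrow analysis of Bourgain and Guth \cite{BG}.

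The passage from restriction estimates to monochromatic solutions uses Green's transference principle \cite{Gre}, along the lines of \cite{CC,CLP}, together with Prendiville's cleaving argument \cite{Pre21}. The linearised counting theorem of \cite{CC} itself assumes quadratically many variables, so we give this part in full.

\subsection{Organisation}

In \S\ref{sec2} we reduce our results to three statements. These are a mean value estimate, proved in \S\ref{sec3}, the existence of a suitable weight function, proved in \S\S\ref{sec4}--\ref{sec5}, and a transference theorem, proved in \S\ref{sec6}.

\subsection*{Notation}

Put $[X]=\N\cap[1,X]$, $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$, and let $\|x\|$ be the distance from $x$ to $\Z$. For finitely supported $f$, put $\hat f(\alpha)=\sum_nf(n)e(\alpha n)$. Statements involving $\eps$ hold for each $\eps>0$. Implied constants may depend on $d$, $P$ and $\eps$, except in bounds for numbers of variables and where they are called absolute. The parameter $N$ is always sufficiently large. We say that $d$ is \emph{large} if it exceeds a suitable absolute constant.

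\section{Reduction to mean value estimates}\label{sec2}

The rest of the paper is devoted to the following three results.

\begin{thm}\label{mvt}
For large $d$ there exists $T\in\N$, with $2T= d^2-3d+O(d^{2/3})$, such that every $P\in\Z[X]$ of degree $d$ satisfies
\[
\int_\T\Big|\sum_{x\le N}e(\alpha P(x))\Big|^{2T}\d\alpha\ll N^{2T-d+\eps}.
\]
\end{thm}

\begin{thm}\label{weight}
Let $P\in\Z[X]$ have large degree $d$. Then there exist a positive integer $T=O(m(P)d)$, a constant $\tau>0$, and functions $\omega=\omega_N:[N]\to[0,1]$ with the following properties.
\begin{enumerate}
\item[(W1)] Uniformly over intervals $I\subseteq[N]$ and $g\in\R[X]$ of degree at most $d$,
\[
\sum_{x\in I}(\omega(x)-\tau)e(g(x))=o(N).
\]
\item[(W2)] Let $b\in\Z$ and $V,\lambda\in\N$. Suppose that $Q(z)=(P(b+Vz)-P(b))/\lambda$ has integer coefficients, whose greatest common divisor is at most $G$. If $N$ is large in terms of $b,V,\lambda$, and $|c(x)|\le\omega(x)$ for all $x$, then
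\[
\int_\T\Big|\sum_{b+Vz\in[N]}c(b+Vz)e(\alpha Q(z))\Big|^{2T}\d\alpha\ll_{P,G}(N/V)^{2T}\lambda N^{-d}.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{transfer}
Let $P\in\Z[X]$ be intersective of degree $d\ge2$, and suppose that \textup{(W1)} and \textup{(W2)} hold for some $T,\tau,\omega$. If $s\ge2T+2$ and \eqref{rado} holds, then so does the conclusion of Theorem \ref{thmD} \textup{(PR)}.
\end{thm}

\subsection{Deducing the main theorems}

\begin{proof}[Proof of Theorem \ref{thmD}]
By enlarging $C$ and applying \cite[Theorem 1.4]{CC}, we may assume that $d$ is large. Chapman and Chow prove both conclusions whenever $s\ge2T+1$, for any $T$ such that the estimate in Theorem \ref{mvt} holds for all integer polynomials of degree $d$; see \cite[Theorems 3.4 and 3.5, Remark 3.6]{CC}. This settles the case \eqref{condA}. The case \eqref{condB} follows from Theorems \ref{weight} and \ref{transfer}.
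\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}]
The stated conditions are necessary in any number of variables, by \cite[Propositions 2.1 and 2.2]{CC}. Their sufficiency follows from Theorem \ref{thmD}. For Theorem \ref{thmC}, we apply it to $P-n$ in (PR) and to $P-P(0)$ in (DR). Subtracting a constant does not change $m(P)$.
\end{proof}

\subsection{Standard tools}

We use two forms of Weyl's inequality. The first is classical for $k=2$ and is \cite[Theorem 5]{Bou} for $k\ge3$. For the second, see \cite[Proposition 4.3]{GT}.

\begin{lemma}\label{weyl}
Let $g(y)=g_0+g_1y+\cdots+g_ky^k\in\R[y]$, where $k\ge2$.
\begin{enumerate}
\item[(a)] If $(a,n)=1$ and $|g_k-a/n|\le n^{-2}$, then
\[
\sum_{y\le Y}e(g(y))\ll_k Y^{1+\eps}(n^{-1}+Y^{-1}+nY^{-k})^{1/(k(k-1))}.
\]
\item[(b)] If $|\sum_{y\in I}e(g(y))|\ge\eta Y$ for some interval $I\subseteq[Y]$, then there is a positive integer $n\ll_{k,\eta}1$ such that $\|ng_j\|\ll_{k,\eta}Y^{-j}$ for all $j\in[k]$.
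\end{enumerate}
\end{lemma}

We also use Weil's bound $d\sqrt p$ for a complete exponential sum modulo a prime $p>d$, with a non-constant phase of degree at most $d$. Bombieri's form of the Hal\'asz--Montgomery inequality \cite[Chapter 1]{Mon} states that
\begin{equation}\label{HM}
\sum_l|\langle v,u_l\rangle|^2\le\|v\|^2\max_l\sum_{l'}|\langle u_l,u_{l'}\rangle|
\end{equation}
for any vectors in an inner product space.

Given disjoint finite sets of primes $\cP_1,\ldots,\cP_R$, write $\cP_1\cdots\cP_R$ for the set of products $p_1\cdots p_R$ with $p_i\in\cP_i$.

\begin{lemma}\label{neighbours}
Equip each $\cP_i$ with a probability measure whose atoms have mass at most $\eta$. Any subset of $\cP_1\cdots\cP_R$ of product measure greater than $R\eta$ contains elements $n_0,\ldots,n_R$ such that, for each $i\in[R]$, the numbers $n_0$ and $n_i$ differ exactly in their prime from $\cP_i$. In particular, $\gcd(n_0,\ldots,n_R)=1$.
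\end{lemma}

\begin{proof}
For each $i$, the elements $n_0$ of the subset for which there is no suitable $n_i$ have total measure at most $\eta$.
\end{proof}

\section{A mean value estimate for general polynomials}\label{sec3}

In this section we prove Theorem \ref{mvt}. Put $\Delta=d(d+1)/2$ and $P_j=P^{(j)}/j!\in\Z[X]$, and let $c$ be the leading coefficient of $P$. For $W\ge1$, define
\[
f(\alpha)=\sum_{x\le N}e(\alpha P(x)),\qquad
\cE=\{\alpha\in\T:|f(\alpha)|\ge N/W\},\qquad E(W)=N^d\meas\cE.
\]
The non-constant coefficients of $y\mapsto\alpha P(x_0+qy)$ form the point
\[
\bb(\alpha,q,x_0)=(\alpha q^jP_j(x_0))_{j\in[d]}\in\T^d.
\]

\begin{lemma}\label{boxes}
Let $Y\in\N$, and cut $\T^d$ into boxes with sides $Y^{-1},\ldots,Y^{-d}$. Call a box \emph{heavy} if it contains a point $\bb$ such that $|\sum_{y\in I}e(\beta_1y+\cdots+\beta_dy^d)|\gg Y/W$ for some interval $I\subseteq[Y]$. Then there are $O(Y^\eps W^{2\Delta})$ heavy boxes.
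\end{lemma}

\begin{proof}
Let $F(\bb)$ be the sum over all of $[Y]$. The sum over $I$ is bounded by
\[
\int_\T|F(\beta_1+\theta,\beta_2,\ldots,\beta_d)|\min(Y,\|\theta\|^{-1})\d\theta.
\]
Choose a point $\bb$ as above in each heavy box. Apply the multidimensional large sieve \cite[Lemma 5.3]{Vau} to $F^\Delta$, followed by Vinogradov's mean value theorem \cite{BDG,Woo19}. For each $\theta$, this gives
\[
\sum_{\bb}|F(\beta_1+\theta,\beta_2,\ldots,\beta_d)|^{2\Delta}\ll Y^\Delta\int_{\T^d}|F|^{2\Delta}\ll Y^{2\Delta+\eps}.
\]
The lemma follows from Minkowski's inequality.
\end{proof}

\subsection{Translations}

When $W$ is small, a version of Wooley's argument \cite{Woo12} is enough.

\begin{lemma}\label{smallW}
If $W\le N^{1/(4d)}$, then $E(W)\ll N^\eps W^{2\Delta-4d}$.
\end{lemma}

\begin{proof}
Take $Y=2N$ and $H=W^{4d}\le N$. If $\alpha\in\cE$ and $-N<x_0\le0$, then $\bb(\alpha,1,x_0)$ lies in a heavy box. The last coordinate $c\alpha$ shows that each box arises from a set of $\alpha$ of measure $O(N^{-d})$.

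Suppose that, for some $\alpha$, more than $N/H+1$ values of $x_0$ give the same box. The penultimate coordinate then shows that $\|ndc\alpha\|\ll N^{1-d}$ for more than $N/H$ integers $n\in[N]$. Each such $n$ gives a fraction $a/n$ within $O(N^{1-d}/n)$ of $dc\alpha$. These fractions all coincide, since $d\ge4$. Their reduced denominator divides every such $n$, so it is at most $H$, and the largest $n$ shows that the error is $O(HN^{-d})$. The set of these $\alpha$ therefore has measure $O(H^3N^{-d})$.

Counting the pairs $(\alpha,x_0)$ for the remaining $\alpha\in\cE$, we obtain
\[
E(W)\ll H^3+N^\eps W^{2\Delta}/H.
\]
This suffices because $d$ is large.
\end{proof}

\subsection{Dilations}

Throughout this subsection, assume that $W\le N^{1/d}$, and put
\[
R=\lfloor d^{1/3}/3\rfloor,\qquad Z=N^{1/(R+2)},\qquad Y=\lceil2Z^2\rceil.
\]
Since $12R^2(R+2)\le d$, we have
\begin{equation}\label{WZ}
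W^2\le Z^{1/(6R^2)}.
\end{equation}
Let $\cP_i$ be the set of primes in $(2^{i-1}Z,2^iZ]$, and let $\cN=\cP_1\cdots\cP_R$. For $q\in\cN$, call an integer $x$ \emph{admissible} if $P_1(x)\cdots P_d(x)$ is coprime to $q$. The proportion of inadmissible classes modulo $q$ is $O(1/Z)$, which is $o(1/W)$.

\begin{lemma}\label{coset}
If $q\in\cN$, then each coset of $q^{-R}\Z/\Z$ contains $O(W^2)$ points of $\cE$.
\end{lemma}

\begin{proof}
Let $f^*$ be the part of $f$ coming from admissible $x$, so that $|f^*|\ge N/(2W)$ on $\cE$. We claim that
\begin{equation}\label{gram1}
f^*(a/k)\ll NZ^{-1/(5R^2)}\qquad((a,k)=1,\ 1<k\mid q^R).
\end{equation}
If a coset contains $n$ points of $\cE$, then \eqref{HM} and \eqref{gram1} give $nW^{-2}\ll1+nZ^{-1/(5R^2)}$, and the lemma follows from \eqref{WZ}.

Let $\ell$ be the largest exponent in the factorisation of $k$. If $\ell=1$, then the summand has period $q$. The Chinese remainder theorem and Weil's bound then give $f^*(a/k)\ll NZ^{-1/2}+q$, which suffices.

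Suppose that $\ell\ge2$, and let $k_1>Z$ be the product of the primes $p$ with $p^\ell\mid k$. On a class $x_1+qy$, the phase is congruent modulo $1$ to a polynomial in $y$ of degree at most $\ell-1<R$. The coefficient of $y^{\ell-1}$ is $\vartheta=a_1P_{\ell-1}(x_1)/k_1$, where $(a_1,k_1)=1$. As $x_1$ runs modulo $q$, the polynomial $P_{\ell-1}$ takes each value modulo $k_1$ at most $O(q/k_1)$ times. Hence, outside a proportion $O(Z^{-3/4})$ of the classes, we have $\|n\vartheta\|>1/Z$ for all $n\in[Z^{1/4}]$.

Each remaining class contains $\asymp Z^2$ terms. If $\ell=2$, then they sum to $O(Z)$. If $\ell\ge3$, then Dirichlet's theorem approximates $\vartheta$ with a denominator in $(Z^{1/4},Z]$, and Lemma \ref{weyl}(a) saves a factor of $Z^{1/(5R^2)}$. This proves \eqref{gram1}.
\end{proof}

Call $(\alpha,q)\in\T\times\cN$ \emph{bad} if $\|kq^d\alpha\|\le N^2Z^{-2d}$ for some $k\in[N^2]$. Call $\alpha$ \emph{exceptional} if $(\alpha,q)$ is bad for at least half of the $q\in\cN$.

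\begin{lemma}\label{exceptional}
The exceptional $\alpha$ have measure $O(N^{4R+6-d})$.
\end{lemma}

\begin{proof}
Let $\alpha$ be exceptional. Lemma \ref{neighbours}, applied with uniform measures, supplies $q_0,\ldots,q_R$ with each $(\alpha,q_i)$ bad. Thus $\alpha$ is within $N^{2-d}$ of fractions $A_i/(k_iq_i^d)$ with $k_i\le N^2$. As $\mathrm{lcm}(q_0,q_i)\ll N/Z$, the fractions indexed by $0$ and $i$ either coincide or differ by $\gg Z^dN^{-4-d}$. The latter is impossible, since $Z^d\ge N^7$.

So all of the fractions coincide. As $\gcd(q_0,\ldots,q_R)=1$, their reduced denominator divides $k_0\cdots k_R\le N^{2R+2}$. There are $O(N^{4R+4})$ such fractions in $\T$.
\end{proof}

\begin{lemma}\label{midW}
We have $E(W)\ll N^{\eps-2}Z^2W^{2\Delta+3}+N^{4R+6}$.
\end{lemma}

\begin{proof}
Consider the triples $(\alpha,q,x_0)$ such that $\alpha\in\cE$, the pair $(\alpha,q)$ is not bad, the integer $x_0\in(-N,0]$ is admissible, and $\bb(\alpha,q,x_0)$ lies in a heavy box. We use Lebesgue measure in $\alpha$ and counting measure in $(q,x_0)$.

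For $\alpha\in\cE$ and $q\in\cN$, there are $\gg q/W$ admissible classes modulo $q$ whose contributions to $f(\alpha)$ have modulus $\gg Y/W$. The measure of the triples is therefore
\begin{equation}\label{lower}
\gg\big(\meas\cE-O(N^{4R+6-d})\big)\,|\cN|\,N/W.
\end{equation}
We will show that each box accounts for measure $O(W^2N^{-d})$. Since $|\cN|\gg N^{1-\eps}Z^{-2}$, the result then follows from \eqref{lower} and Lemma \ref{boxes}.

First, the box determines $(q,x_0)$. Let $(\alpha,q,x_0)$ and $(\alpha',q',x_0')$ give points $\bb,\bb'$ in the same box, and put $u=P_{d-1}(x_0)$ and $u'=P_{d-1}(x_0')$. Then $u,u'\ll N$ and $cq'\beta'_{d-1}=u'\beta'_d$, so
\[
\|c(uq'-u'q)q^{d-1}\alpha\|=\|cq'\beta_{d-1}-u'\beta_d\|\ll NY^{-d}.
\]
Multiply by $q$, noting that $q=o(N)$. As $(\alpha,q)$ is not bad, we must have $uq'=u'q$. Admissibility gives $(u,q)=(u',q')=1$, so $q=q'$ and $u=u'$. Hence $x_0=x_0'$.

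Now fix $(q,x_0)$, and let $\alpha,\alpha'$ give the same box. The last coordinate shows that $\alpha-\alpha'=\theta/c+O(N^{-d})$ for some $\theta\in q^{-d}\Z$. The other coordinates then give
\[
\|\theta q^jP_j(x_0)\|\ll Y^{-j}\qquad(1\le j<d).
\]
Suppose that $R\le j<d$ and $\theta\in q^{-j-1}\Z$. Since $Y^{-j}=o(1/q)$, the number $\theta q^jP_j(x_0)$ is an integer, so $\theta\in q^{-j}\Z$ by admissibility. By downward induction, we have $\theta\in q^{-R}\Z$. Thus $\alpha$ lies within $O(N^{-d})$ of one of $|c|$ fixed cosets of $q^{-R}\Z/\Z$. By Lemma \ref{coset}, the set of such $\alpha\in\cE$ has measure $O(W^2N^{-d})$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{mvt}}

Put $d_1=2d-5\sqrt d$, and let $\kappa$ be the largest even integer with
\[
\kappa+3\le d_1\Big(2-\frac2{R+2}\Big).
\]
Then $4d-O(d^{2/3})\le\kappa\le4d$, and we define $T$ by $2T=2\Delta-\kappa$. By dyadic summation, it suffices to show that $E(W)\ll N^\eps W^{2T}$ for all $W\ge1$.

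For $W\le N^{1/(4d)}$, this follows from Lemma \ref{smallW}. For $N^{1/(4d)}\le W\le N^{1/d_1}$ it follows from Lemma \ref{midW}, because $W^{\kappa+3}\le N^2Z^{-2}$ and $N^{4R+6}\le W^{2T}$. Finally, suppose that $W\ge N^{1/d_1}$. Wooley \cite[Corollary 14.2]{Woo19} proved that $\int_\T|f|^{j(j+1)}\ll N^{j^2+\eps}$ for $j\in[d]$. Taking $j=d-u$, where $u=\lceil\sqrt d\rceil$, yields
\[
E(W)\ll N^{u+\eps}W^{2\Delta-u(2d+1-u)}.
\]
This is acceptable, since $u(2d+1-u)-\kappa\ge ud_1$. \qed

\section{Large values for sparse systems}\label{sec4}

Let $d$ be large, and let $J\subseteq[d]$ be a set of size $m$ containing $d$. In this section and the next, we put
\[
K=\sum_{j\in J}j,\qquad \gamma(x)=(x^j)_{j\in J},\qquad R=d^5.
\]
Our goal is the following estimate.

\begin{prop}\label{system}
There is an absolute constant $C_1\in\N$ with the following property. Let $Z$ be large in terms of $d$. For $i\in[R]$, let $Z\le M_i\le Z^2$, and let $\cP_i\subseteq(M_i/2,M_i]$ be pairwise disjoint sets of primes. Then, with $X=M_1\cdots M_R$ and $t=C_1md$,
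\[
\int_{\T^J}\Big|\sum_{x\in\cP_1\cdots\cP_R}e(\ba\cdot\gamma(x))\Big|^{2t}\d\ba\ll X^{2t-K}Z^{C_1d^3}.
\]
\end{prop}

\subsection{Broad points on a fibre}

In this subsection, let $X$ be large in terms of $d$, and let $1\le h\le\sqrt d/100$. Let $q\le X^{h/d}$ be a product of at most $R$ distinct primes, all exceeding $d$. Write $q\circ\ba=(q^j\alpha_j)_{j\in J}$. The kernel $\Gamma$ of this map on $\T^J$ has order $q^K$, and contains $\Gamma_0=(q^{-1}\Z/\Z)^J$.

For $\ell\in[d]$, put $J_\ell=\{j\in J:j\ge\ell\}$. Call $(\xi_1,\ldots,\xi_{4m})\in(\Z/q\Z)^{4m}$ \emph{transverse} if, for each prime $p\mid q$ and each $\ell\in[d]$, any $|J_\ell|$ of the vectors $(\xi_i^{j-\ell})_{j\in J_\ell}$ are linearly independent modulo $p$. The choice of progressions in the next proof is taken from \cite[Lemma 3.1]{CD}.

\begin{lemma}\label{gram2}
Put $\sigma=1/(1000h^2)$. If $(\xi_1,\ldots,\xi_{4m})$ is transverse and $\bt\in\Gamma\setminus\Gamma_0$, then
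\[
\sum_{\substack{x\le X\\ x\equiv\xi_i\mmod q}}e(\bt\cdot\gamma(x))\ll X^{1-\sigma}/q
\]
holds for at least $2m$ indices $i$.
\end{lemma}

\begin{proof}
Write $\bt\cdot\gamma(x)=\phi(x)/k$, where $k$ is the least common denominator of the $\theta_j$, and let $k=\prod_{p\mid q}p^{e_p}$. Then $k\le X^h$, and some $e_p$ is at least $2$. If $p\mid k$, then some coefficient of $\phi$ is coprime to $p$. It belongs to a monomial of degree at least $e_p$, since $\bt\in\Gamma$. Hence, for $1\le\ell\le e_p$, the polynomial $\phi^{(\ell)}$ is non-zero modulo $p$, and transversality gives
\begin{equation}\label{few}
\#\{i:p\mid\phi^{(\ell)}(\xi_i)\}<m\qquad(1\le\ell\le e_p).
\end{equation}

Suppose first that $k\le X^{1/2}$. Choose $p$ with $e_p\ge2$, and put $k'=\mathrm{lcm}(k,q)$. If $p\nmid\phi'(\xi_i)$, then shifting $x$ by multiples of $k'/p$ shows that the sum over a complete period $k'$ vanishes. The sum is thus $O(k)$ for at least $3m$ indices $i$.

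Now suppose that $k>X^{1/2}$. Put
\[
\ell=\Big\lceil\frac{4\log k}{\log X}\Big\rceil\in[3,5h],\qquad
s_p=\max\Big\{1,\Big\lceil\frac{e_p}{\ell+1/2}\Big\rceil\Big\},\qquad
A=\prod_{p\mid q}p^{s_p}.
\]
Then $q\mid A$ and $A\le qk^{1/\ell}\le X^{1/3}$. Split the sum into classes $x_1+Ay$. As $k\mid A^{\ell+1}$, the phase is congruent modulo $1$ to a polynomial in $y$ of degree at most $\ell$. The reduced denominator of the coefficient of $y^\ell$ divides
\[
k_*=\prod_{p\mid q}p^{\max(0,e_p-\ell s_p)}.
\]
Our definitions give
\[
X^{1/15}\le k^{1/(2\ell+1)}q^{-\ell}\le k_*\le k^{1/(2\ell+1)}\le X^{1/8},
\]
since $k^{1/(2\ell+1)}\ge X^{1/14}$ and $q^\ell\le X^{1/2000}$.

If $p\mid k_*$, then $e_p>\ell$, and the denominator contains the full power of $p$ in $k_*$ unless $p\mid\phi^{(\ell)}(\xi_i)$. By \eqref{few} and Markov's inequality, there are at least $2m$ indices $i$ for which the denominator is at least $k_*^{1/2}\ge X^{1/30}$, whatever the class $x_1$. For these, Lemma \ref{weyl}(a) saves a factor of $X^{1/(750h^2)-\eps}$ on each class.
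\end{proof}

Let $G(\ba)=\sum_{x\le X}c_xe(\ba\cdot\gamma(x))$, where $|c_x|\le1$, and put $B=2^{5d}$. We say that $\ba$ is \emph{$H$-broad} if this sum still has modulus at least $X/H$ after deleting the terms in any $B$ or fewer residue classes modulo $p$, for each prime $p\mid q$.

\begin{lemma}\label{fibre}
If $1\le H\le X^{1/(10^4h^2)}$, then each coset of $\Gamma$ contains $O(H^{10m})$ points that are $H$-broad.
\end{lemma}

\begin{proof}
By orthogonality, the Chinese remainder theorem and Weil's bound,
\[
\sum_{\bt\in\Gamma_0}|G(\ba+\bt)|^{2m}
\le\Big(\frac{2X}q\Big)^{2m}\sum_{\bt\in\Gamma_0}\Big|\sum_{x\le q}e(\bt\cdot\gamma(x))\Big|^{2m}
\le(2X)^{2m}(1+d^{2m})^R.
\]
So each coset of $\Gamma_0$ contains $O(H^{2m})$ broad points. It remains to show that $n\ll H^{8m}$ whenever $\ba_1,\ldots,\ba_n$ are broad, congruent modulo $\Gamma$, and distinct modulo $\Gamma_0$.

Let $G_\xi$ be the part of $G$ with $x\equiv\xi\mmod q$. We can build a transverse tuple one entry at a time. For each $p\mid q$, the vectors attached to the next entry must avoid at most $d2^{4m}$ hyperplanes, and this excludes at most $d^22^{4m}\le B$ classes modulo $p$. Broadness therefore gives
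\[
\sum_{\text{transverse}}\ \prod_{i\le4m}|G_{\xi_i}(\ba_l)|\ge(X/H)^{4m}\qquad(l\in[n]).
\]
By Cauchy--Schwarz and pigeonholing, a single transverse tuple satisfies
\[
\sum_{l\le n}\prod_{i\le4m}|G_{\xi_i}(\ba_l)|^2\ge n\Big(\frac X{qH}\Big)^{8m}.
\]
We bound the left-hand side by \eqref{HM}, with vectors indexed by the tuples $(x_i)\in[X]^{4m}$ for which $x_i\equiv\xi_i\mmod q$. Lemma \ref{gram2} handles the off-diagonal terms, and we obtain $nH^{-8m}\ll1+nX^{-2m\sigma}$. As $H^{8m}\le X^{m\sigma}$, this completes the proof.
\end{proof}

\subsection{The iteration}

We now work in the setting of Proposition \ref{system}. For $S\subseteq[R]$, let $X_S=\prod_{i\in S}M_i$, and let $\cA_S$ be the set of products of one prime from each $\cP_i$ with $i\in S$. Define
\[
G_S(\ba;n,\xi)=\sum_{\substack{x\in\cA_S\\x\equiv\xi\mmod n}}e(\ba\cdot\gamma(x)),\qquad
G_S^*(\ba)=\max_{n\le X_S^{1/2}}\max_{\xi}\ n^{1/2}|G_S(\ba;n,\xi)|,
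\]
so that $G_S^*\le2X_S$, and put
\[
E_S(W)=X_S^K\meas\{\ba\in\T^J:G_S^*(\ba)\ge X_S/W\}.
\]
The purpose of the maximum is that a maximising sum is automatically broad.

\begin{lemma}\label{step}
Suppose that $W\ge Z^d$ and $X_S=W^L$, where $L\ge10^6$. Put
\[
h=\min(\sqrt L/1000,\sqrt d/100).
\]
Then there exists $U\subseteq S$, with $X_S^{h/(2d)}\le X_U\le X_S^{h/d}$, such that
\[
E_S(W)\ll W^{25m}E_{S\setminus U}(2W).
\]
\end{lemma}

\begin{proof}
Write $X=X_S$. If $G_S^*(\ba)\ge X/W$, then any maximising pair $(n,\xi)$ has $n\le4W^2$, since $|G_S(\ba;n,\xi)|\le2X/n$. Fix one of these $O(W^4)$ pairs, and let $\cE$ be the set of such $\ba$ for which it is maximising.

Discard the indices $i\in S$ for which $\cP_i$ contains a divisor of $n$. Their $M_i$ have product $O(n)$. Every $M_i$ is at most $X^{h/(2d)}$, so we may greedily choose a set $U$ of the required size from the remaining indices. Each $q\in\cA_U$ is then coprime to $n$, and $nq\le X^{1/2}$.

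Let $\ba\in\cE$ and $q\in\cA_U$. If $q'\mid q$, then maximality gives
\[
|G_S(\ba;nq',\xi')|\le (q')^{-1/2}|G_S(\ba;n,\xi)|
\]
for every $\xi'$. By inclusion--exclusion, deleting at most $B$ classes modulo each $p\mid q$ changes $G_S(\ba;n,\xi)$ by a factor of $1+O(Z^{-1/2})$. Hence $\ba$ is $4W^2$-broad for this sum. Our choice of $h$ permits Lemma \ref{fibre}, so $\cE$ meets each fibre of $\ba\mapsto q\circ\ba$ in $O(W^{20m})$ points.

Next, with $\bar q$ denoting the inverse of $q$ modulo $n$, we have
\[
G_S(\ba;n,\xi)=\sum_{q\in\cA_U}G_{S\setminus U}(q\circ\ba;n,\xi\bar q).
\]
Thus $\sum_qG^*_{S\setminus U}(q\circ\ba)\ge X/W$ for $\ba\in\cE$. As $|\cA_U|\le X_U$, at least $X_U/(4W)$ values of $q$ satisfy
\begin{equation}\label{next}
G^*_{S\setminus U}(q\circ\ba)\ge X_{S\setminus U}/(2W).
\end{equation}
Therefore some $q$ satisfies \eqref{next} on a subset of $\cE$ of measure at least $\meas\cE/(4W)$. The map $\ba\mapsto q\circ\ba$ is a covering of degree $q^K\gg X_U^K$, so
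\[
\meas\cE\ll W^{20m+1}X_U^{-K}X_{S\setminus U}^{-K}E_{S\setminus U}(2W).
\]
It remains to sum over $(n,\xi)$, and to select the $U$ that maximises $E_{S\setminus U}(2W)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{system}]
Let $W\ge Z^d$. Starting from $S=[R]$, apply Lemma \ref{step} repeatedly until $L<10^6$. Initially $L\le2R$, and each step multiplies $L$ by at most $1-h/(2d)$. With absolute implied constants, there are $O(d2^{-k/2}+\sqrt d)$ steps for which $2^k\le L<2^{k+1}$, and there are $O(\log d)$ values of $k$. So there are $O(d)$ steps in total.

At the last stage we use the trivial bound $E_S\le X_S^K\ll W^{10^6K}$. Since $K\le md$, we obtain $E_{[R]}(W)\ll W^{C_1md}$ with $C_1$ absolute. By monotonicity, we have $E_{[R]}(W)\ll(Z^dW)^{C_1md}$ for all $W\ge1$. The proposition follows by dyadic summation over $W$.
\end{proof}

\section{The weight function}\label{sec5}

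In this section we prove Theorem \ref{weight}. Put $m=m(P)$. There are integers $u_0$ and $v_0\ge1$ such that a non-zero multiple of $P(x)$ differs by a constant from $P_0(v_0x-u_0)$, where $P_0(y)=\sum_{j\in J}c_jy^j\in\Z[y]$ and $J$ is as in \S\ref{sec4}. Put
\[
N_1=2v_0N,\qquad Z=N_1^{1/(R+4)}.
\]
For $i\in[R]$, let $\cP_i$ be the set of primes in $(Z^{1+(i-1)/R^2},Z^{1+i/R^2}]$, and let $\cN=\cP_1\cdots\cP_R$. Then
\begin{equation}\label{sizes}
Z^3\le N_1/n\le Z^4\qquad(n\in\cN).
\end{equation}
For $y\in[N_1]$, let $\omega_0(y)$ be the number of $n\in\cN$ dividing $y$, and let $\omega_0$ vanish elsewhere. Define
\[
\omega(x)=(R+4)^{-R}\omega_0(v_0x-u_0).
\]
This lies in $[0,1]$, because any $y\in[N_1]$ has at most $R+4$ prime factors exceeding $Z$.

\subsection{Equidistribution}

By Mertens's theorem, the sum $\tau_N=\sum_{n\in\cN}1/n$ tends to a positive limit. The class $-u_0$ modulo $v_0$ can be detected by additive characters. For (W1), it therefore suffices to show that
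\begin{equation}\label{typeI}
\sum_{y\in I}(\omega_0(y)-\tau_N)e(g(y))=\sum_{n\in\cN}\frac1n\Big(n\sum_{u:\,nu\in I}e(g(nu))-\sum_{y\in I}e(g(y))\Big)
\end{equation}
is $o(N)$, uniformly over intervals $I\subseteq[N_1]$ and polynomials $g(y)=\sum_{j\le d}g_jy^j$.

Suppose that \eqref{typeI} has modulus at least $\eta N$, and let implied constants depend on $\eta$. We claim that there is a positive integer $k\ll1$ such that
\begin{equation}\label{major}
\|kg_j\|\ll N^{-j}\qquad(j\in[d]).
\end{equation}
If $|\sum_{y\in I}e(g(y))|\gg N$, then this is Lemma \ref{weyl}(b). Otherwise, the sum over $u$ has modulus $\gg N/n$ for a set of $n$ with $\sum1/n\gg1$. Apply Lemma \ref{weyl}(b) to these sums, and pass to a common multiple $k\ll1$. For all such $n$, and all $j\in[d]$, the number $kg_j$ is then within $O(N^{-j})$ of a fraction with denominator $n^j$.

Lemma \ref{neighbours}, with weights proportional to $1/p$, supplies such numbers $n_0,\ldots,n_R$. By \eqref{sizes} we have $\mathrm{lcm}(n_0,n_i)\le N_1/Z$, so for each $j$ the corresponding fractions coincide. Since $\gcd(n_0,\ldots,n_R)=1$, their common value is an integer. This proves \eqref{major}.

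By \eqref{major}, the function $e(g(y))$ is the product of a function of period $k$ and a function of bounded variation on $[0,N_1]$. Each $n\in\cN$ is coprime to $k$, so the bracket in \eqref{typeI} is $O(n)$. Hence \eqref{typeI} is $O(N/Z^3)$. This contradiction establishes (W1).

\subsection{Restriction}

Let $t=C_1md$. We first show that
\begin{equation}\label{almost}
\int_\T\Big|\sum_{y}\omega_0(y)e(\alpha P_0(y))\Big|^{2t}\d\alpha\ll N^{2t-d+1/(2d)}.
\end{equation}
Write $y=un$ with $n\in\cN$, and split each $\cP_i$ into dyadic ranges. This partitions $\cN$ into $O(N^\eps)$ product sets $\cA$ of the kind in Proposition \ref{system}. For each, we have $X\ge N_1/Z^4$ and $u\ll N/X$. The integral counts solutions to an equation, so we may drop the condition $un\le N_1$.

Fix $u$. A solution to $\sum_{i\le t}(P_0(un_i)-P_0(un_{t+i}))=0$ gives power sums $\sum_{i\le t}(n_i^j-n_{t+i}^j)$, for $j\in J$. There are $O(X^{K-d})$ possibilities for those with $j<d$, and they determine the one with $j=d$. By orthogonality and Proposition \ref{system},
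\[
\int_\T\Big|\sum_{n\in\cA}e(\alpha P_0(un))\Big|^{2t}\d\alpha\ll X^{2t-d}Z^{C_1d^3}.
\]
Minkowski's inequality now bounds the integral in \eqref{almost} by $O(N^{2t-d+\eps}Z^{4d+C_1d^3})$. This proves \eqref{almost}, as $R=d^5$ and $d$ is large.

We verify (W2) with $T=t+2d$. Let $F(\alpha)$ and $f(\alpha)$ be the sums in (W2) with $c=\omega$ and $c=1$ respectively. By orthogonality, the integral in (W2) is at most $\int_\T|F|^{2t}|f|^{4d}$, and $\int_\T|F|^{2t}$ is at most the integral in \eqref{almost}. Let $\mathfrak M$ be the set of $\alpha=a/k+\beta$ with $(a,k)=1$, $k\le N^{1/4}$ and $|\beta|\le N^{1/4-d}$.

If $\alpha\notin\mathfrak M$, then Dirichlet's theorem approximates the leading coefficient of $\alpha Q$ with a denominator in $(N^{1/5},N^{d-1/5}]$. Lemma \ref{weyl}(a) gives $f(\alpha)\ll_{b,V,\lambda}N^{1-1/(5d^2)}$. These $\alpha$ therefore contribute
\[
O_{b,V,\lambda}(N^{2T-d+1/(2d)-4/(5d)})=o(N^{2T-d}).
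\]
If $\alpha\in\mathfrak M$, then splitting into classes modulo $k$ and applying \cite[Theorems 7.1 and 7.3]{Vau} yields
\[
f(\alpha)\ll_{P,G}(N/V)k^{\eps-1/d}(1+N^d|\beta|/\lambda)^{-1/d}+N^{2/3},
\]
once $N$ is large in terms of $b,V,\lambda$. Thus $\int_{\mathfrak M}|f|^{4d}\ll_{P,G}(N/V)^{4d}\lambda N^{-d}$. Since $|F|\le2N/V$, this proves (W2), and with it Theorem \ref{weight}. \qed

\section{The transference principle}\label{sec6}

Finally, we prove Theorem \ref{transfer}. We may assume that $P$ has positive leading coefficient, and that $a_1+\cdots+a_k=0$, where $2\le k\le s$. Write $\omega(A)=\sum_{x\in A}\omega(x)$, and give a solution to \eqref{main} the \emph{weight} $\omega(x_1)\cdots\omega(x_s)$.

\begin{prop}\label{count}
Let $r\in\N$ and $\delta>0$. There exists $c(r,\delta)>0$, depending also on the data in Theorem \ref{transfer}, such that the following holds for large $N$. Let $A_1,\ldots,A_r\subseteq[N]$ satisfy $\omega(A_i)\ge\delta N$. Then there exists $\cB\subseteq[N]$, with $\omega(\cB)\ge c(r,\delta)N$, having the following property. If $i\in[r]$, and $\cC\subseteq\cB$ satisfies $\omega(\cC)\ge\omega(\cB)/r$, then the solutions to \eqref{main} in $A_i^k\times\cC^{s-k}$ have total weight at least $c(r,\delta)N^{s-d}$.
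\end{prop}

In its proof, we choose $w$ large, then $v\in\N$ large in terms of $w$, and finally let $N\to\infty$. Implied constants may depend on $r$, $\delta$ and the data in Theorem \ref{transfer}. They do not depend on $w$ or $v$ unless this is indicated.

\subsection{Linearisation}

Put $D=\prod_{p\le w}p^v$. Lucier's construction \cite{Luc} provides integers $r_D\in(-D,0]$ and $\lambda\ge1$, with $D\mid\lambda\mid D^d$, such that
\[
P_D(z)=P(r_D+Dz)/\lambda
\]
is an intersective integer polynomial whose non-constant coefficients have greatest common divisor $O(1)$. See \cite[Lemma 28]{Luc} and \cite[\S3.2]{CC}. Put $L=\lfloor P(N)/\lambda\rfloor$. For a set $\cC\subseteq[N]$ of integers congruent to $r_D$ modulo $D$, define
\[
\mu_\cC(n)=\frac{DL}N\sum_{x\in\cC:\ P(x)=\lambda n}\omega(x).
\]

Call $b\in\Z$ \emph{good} if $\mathrm{ord}_p(P'(b))<v/2$ for all primes $p\le w$. In that case, let $V=V(b)$ be $\lambda$ divided by the $w$-smooth part of $P'(b)$. Every integer congruent to $b$ modulo $V$ is good, with the same value of $V$. These classes therefore partition the good integers, whose density tends to $1$ as $v\to\infty$. Hence, for each $i$, there is such a class on which $A_i$ has weight at least $\delta N/(2V)$. By Taylor's theorem,
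\[
Q(z)=(P(b+Vz)-P(b))/\lambda
\]
has integer coefficients. Each prime $p\le w$ divides all of them except the linear one, and no prime $p>w$ divides the leading one.

Let $\cX$ be the set of $z$ such that $\sqrt N\le b+Vz\le N$ and $Q(z)\le L$. Define $\nu$ and $f_i$, supported on $Q(\cX)\subseteq[L]$, by
\[
\nu(Q(z))=\tau^{-1}Q'(z)\omega(b+Vz),\qquad f_i(Q(z))=\nu(Q(z))1_{A_i}(b+Vz).
\]
Here $Q'(z)\ll VL/N$, and $Q'(z)\gg VL/N$ when $b+Vz\ge\delta N/4$. Thus $\hat f_i(0)\gg L$. Moreover, (W2) gives
\begin{equation}\label{restriction}
\int_\T|\hat f_i|^{2T}\ll L^{2T-1},\qquad\int_\T|\hat\mu_\cC|^{2T}\ll L^{2T-1},
\end{equation}
and both Fourier transforms are $O(L)$.

\begin{lemma}\label{decay}
We have $\|\hat\nu-\hat1_{[L]}\|_\infty\ll w^{-1/(2d)}L$.
\end{lemma}

\begin{proof}
By (W1) and partial summation, $\hat\nu(\alpha)=\sum_{z\in\cX}Q'(z)e(\alpha Q(z))+o(L)$. By Lemma \ref{weyl}(b) and partial summation, this sum and $\hat1_{[L]}(\alpha)$ are both acceptably small unless $\alpha=a/q+\beta$, with $(a,q)=1$ and $q+L|\beta|\ll_{w,v}1$. For such $\alpha$,
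\[
\hat\nu(\alpha)-\hat1_{[L]}(\alpha)=\Big(\frac1q\sum_{z\le q}e(aQ(z)/q)-1_{q=1}\Big)\int_0^Le(\beta y)\d y+o(L).
\]
The bracket vanishes if $q=1$. It also vanishes if $q$ has a prime factor $p\le w$, since $Q$ permutes the residues modulo any power of $p$. Otherwise $q>w$, and the bracket is $O(w^{-1/(2d)})$ by \cite[Theorem 7.1]{Vau}.
\end{proof}

The dense model lemma \cite[Theorem 5.1]{Pre17} states that if $0\le f\le\nu$ on $[L]$ and $\|\hat\nu-\hat1_{[L]}\|_\infty\le\theta L$, then $\|\hat f-\hat g\|_\infty\ll\log(1/\theta)^{-3/2}L$ for some $g:[L]\to[0,1]$. Let $g_i$ be the function obtained in this way from $f_i$. As $w$ is large, we have $\hat g_i(0)\gg L$. Define
\[
\Lambda(g;\cC)=\int_\T\prod_{j\le k}\hat g(a_j\alpha)\prod_{j>k}\hat\mu_\cC(a_j\alpha)\d\alpha.
\]
By Parseval's identity, the function $g_i$ also obeys \eqref{restriction}. Since $s-1\ge2T$, telescoping and H\"older's inequality give
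\begin{equation}\label{control}
\Lambda(f_i;\cC)-\Lambda(g_i;\cC)\ll(\log w)^{-3/2}L^{s-1}.
\end{equation}

\subsection{Polynomial Bohr sets}

Put $\Phi_i(\alpha)=\prod_{j\le k}\hat g_i(a_j\alpha)$. Then
\begin{equation}\label{Phi}
|\Phi_i|\le L^k,\qquad\int_\T|\Phi_i|^{2/k}\le L,\qquad\int_\T|\Phi_i|\le L^{k-1}.
\end{equation}
Let $\rho>0$ be a small constant, to be chosen independently of $w$ and $v$. For small $\eta>0$, let $\Omega(\eta)$ be the set of $\alpha$ with $\max_i|\Phi_i(\alpha)|\ge\eta L^k$, and let $\Theta$ be a maximal $L^{-1}$-separated subset of it. The large sieve gives $|\Theta|\ll\eta^{-2}$. Define
\[
\cB(\eta)=\{x\in[\rho N]:x\equiv r_D\mmod D,\ \|\theta P(x)/\lambda\|<\rho\text{ for all }\theta\in\Theta\}.
\]

By \cite[Lemma 8.8]{CC}, applied to the intersective polynomial $P_D$, a proportion $\gg_{\eta,\rho}1$ of the $z\in[\rho N/D]$ satisfy $\|\theta P_D(z)\|<\rho/2$ for all $\theta\in\Theta$. Take a continuous function $\T^\Theta\to[0,1]$ that equals $1$ on the cube of radius $\rho/2$ and vanishes outside the open cube of radius $\rho$. Approximating it by trigonometric polynomials, and using (W1), we find that $\omega(\cB(\eta))\gg_{\eta,\rho}N/D$. Hence there exists $\kappa(\eta)\in(0,1)$, independent of $w$ and $v$, such that
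\begin{equation}\label{mass}
\hat\mu_\cC(0)\ge\kappa(\eta)L
\end{equation}
whenever $\cC\subseteq\cB(\eta)$ and $\omega(\cC)\ge\omega(\cB(\eta))/r$. For such $\cC$, put
\[
\psi(\alpha)=\prod_{j>k}\frac{\hat\mu_\cC(a_j\alpha)}{\hat\mu_\cC(0)}.
\]
Then $|\psi|\le1$ everywhere, and $\psi=1+O(\rho)$ on $\Omega(\eta)$.

\begin{proof}[Proof of Proposition \ref{count}]
We will choose $\eta$, from a finite list that does not depend on $w$ or $v$, so that
\begin{equation}\label{goal}
\int_\T\Phi_i\psi\gg L^{k-1}
\end{equation}
for all $i$ and all $\cC$ as above.

Suppose first that $k\ge3$. The counting version of Roth's theorem, see \cite[Theorem 2]{FGR} and \cite[Lemma 8.10]{CC}, gives $\int_\T\Phi_i\ge c_0L^{k-1}$ for some $c_0\gg1$. By \eqref{Phi}, the integral of $|\Phi_i|$ outside $\Omega(\eta)$ is at most $\eta^{1/3}L^{k-1}$. Thus
\[
\int_\T\Phi_i\psi\ge(c_0-O(\rho)-2\eta^{1/3})L^{k-1},
\]
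and it suffices to take $\rho$ and $\eta$ small.

Suppose instead that $k=2$. Then $\Phi_i(\alpha)=|\hat g_i(a_1\alpha)|^2$ is non-negative, and is $\gg L^2$ on an interval of length $\gg1/L$. So there exist $\eta_0,c_0\gg1$ with $\int_{\Omega(\eta_0)}\Phi_i\ge c_0L$ for all $i$. Define $\eta_{l+1}=\min(\eta_l,\rho\kappa(\eta_l)^s)$ for $l\ge0$. By \eqref{Phi}, there exists $l\le r/\rho$ such that
\[
\sum_{i\le r}\int_{\Omega(\eta_{l+1})\setminus\Omega(\eta_l)}\Phi_i\le\rho L.
\]
Take $\eta=\eta_l$. As $s-2\ge2T$, the bounds \eqref{restriction} and \eqref{mass} give $\int_\T|\psi|\ll\kappa(\eta)^{-s}/L$. The complement of $\Omega(\eta_{l+1})$ therefore contributes $O(\rho L)$ to the integral in \eqref{goal}. That integral is thus at least $(c_0-O(\rho))L$, which again proves \eqref{goal}.

Put $\cB=\cB(\eta)$. By \eqref{mass} and \eqref{goal}, we have $\Lambda(g_i;\cC)\gg L^{s-1}$. We now fix $w$ so large that \eqref{control} yields $\Lambda(f_i;\cC)\gg L^{s-1}$, and then fix $v$. The quantity $\Lambda(f_i;\cC)$ is a weighted count of the tuples in $A_i^k\times\cC^{s-k}$ satisfying
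\[
\sum_{j\le k}a_j(P(x_j)-P(b))+\sum_{j>k}a_jP(x_j)=0,
\]
and this equation is \eqref{main}. Each solution is counted with at most $O_{w,v}((L/N)^s)$ times its weight. The total weight is therefore $\gg_{w,v}N^s/L\gg N^{s-d}$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{transfer}}

Let $[N]=\cC_1\cup\cdots\cup\cC_r$. Put
\[
\delta_0=\tau/(2r),\qquad\delta_{l+1}=\min(\delta_l/2,\,c(r,\delta_l)/r)\qquad(0\le l\le r).
\]
For some $l\le r$, none of the $r$ numbers $\omega(\cC_i)/N$ lies in $[\delta_{l+1},\delta_l)$. Apply Proposition \ref{count}, with $\delta=\delta_l$, to the colour classes satisfying $\omega(\cC_i)\ge\delta_lN$, repeating them if necessary. There is at least one such class, by (W1). For the resulting set $\cB$, some colour $i$ satisfies
\[
\omega(\cC_i\cap\cB)\ge\omega(\cB)/r\ge\delta_{l+1}N.
\]
Our choice of $l$ forces $\omega(\cC_i)\ge\delta_lN$. Taking $\cC=\cC_i\cap\cB$, we see that the solutions in $\cC_i^s$ have total weight $\gg N^{s-d}$.

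To bound the weight of the solutions with a repeated coordinate, fix the repeated value. H\"older's inequality and (W2), with $b=0$ and $V=\lambda=1$, apply to the other $s-2\ge2T$ variables. These solutions therefore have total weight $O(N^{s-1-d})$. Since $\omega\le1$, we conclude that $|\cS(\cC_i)|\gg N^{s-d}$. \qed

\begin{thebibliography}{99}

\bibitem{Bou} J. Bourgain, \emph{On the Vinogradov mean value}, Proc. Steklov Inst. Math. \textbf{296} (2017), 30--40.

\bibitem{BDG} J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. (2) \textbf{184} (2016), 633--682.

\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.

\bibitem{CC} J. Chapman and S. Chow, \emph{Generalised Rado and Roth criteria}, arXiv:2210.04347.

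\bibitem{CD} S. Chow and R. Dietmann, \emph{A linear bound in Waring's problem}, arXiv:2611.29821.

\bibitem{CLP} S. Chow, S. Lindqvist and S. Prendiville, \emph{Rado's criterion over squares and higher powers}, J. Eur. Math. Soc. \textbf{23} (2021), 1925--1997.

\bibitem{FGR} P. Frankl, R. L. Graham and V. R\"odl, \emph{Quantitative theorems for regular systems of equations}, J. Combin. Theory Ser. A \textbf{47} (1988), 246--261.

\bibitem{Gre} B. Green, \emph{Roth's theorem in the primes}, Ann. of Math. (2) \textbf{161} (2005), 1609--1636.

\bibitem{GT} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. (2) \textbf{175} (2012), 465--540.

\bibitem{Luc} J. Lucier, \emph{Intersective sets given by a polynomial}, Acta Arith. \textbf{123} (2006), 57--95.

\bibitem{Mon} H. L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. \textbf{227}, Springer, 1971.

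\bibitem{Pre17} S. Prendiville, \emph{Four variants of the Fourier-analytic transference principle}, Online J. Anal. Comb. \textbf{12} (2017).

\bibitem{Pre21} S. Prendiville, \emph{Counting monochromatic solutions to diagonal Diophantine equations}, Discrete Anal. (2021), arXiv:2003.10161.

\bibitem{Rad} R. Rado, \emph{Studien zur Kombinatorik}, Math. Z. \textbf{36} (1933), 424--480.

\bibitem{Rot} K. F. Roth, \emph{On certain sets of integers (II)}, J. London Math. Soc. \textbf{29} (1954), 20--26.

\bibitem{Vau} R. C. Vaughan, \emph{The Hardy--Littlewood method}, second edition, Cambridge University Press, 1997.

\bibitem{Woo97} T. D. Wooley, \emph{On exponential sums over smooth numbers}, J. Reine Angew. Math. \textbf{488} (1997), 79--140.

\bibitem{Woo12} T. D. Wooley, \emph{The asymptotic formula in Waring's problem}, Int. Math. Res. Not. (2012), no. 7, 1485--1504.

\bibitem{Woo19} T. D. Wooley, \emph{Nested efficient congruencing and relatives of Vinogradov's mean value theorem}, Proc. Lond. Math. Soc. (3) \textbf{118} (2019), 942--1016.

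\end{thebibliography}
\end{document}
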